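\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremN}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\newcommand\bC{{\mathbb C}}
\newcommand\bG{{\mathbb G}}
\newcommand\bX{{\mathbb X}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cT{{\mathcal T}}
\newcommand\sC{{\mathscr C}}
\newcommand\ve{\varepsilon}
\newcommand\cpct{\textup{\textsc{cpct}}}
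\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\LUC}{LUC}
\DeclareMathOperator{\Amb}{Amb}

\title{Coamenability, comonadicity and non-commutative ambits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  For a locally compact quantum group $\bG$, we prove that each of the following is equivalent to coamenability: the forgetful functor from unital $\bG$-$C^*$-algebras to unital $C^*$-algebras creates finite limits; that functor is comonadic; monomorphisms of unital $\bG$-$C^*$-algebras are injective. This removes the regularity hypothesis from a theorem of Chirvasitu and shows that its other hypothesis is necessary. The main tool, valid for every $\bG$, is that a weakly continuous coaction with $\rho(A)(C_0(\bG)\otimes 1)\subseteq C_0(\bG)\otimes A$ satisfies the Podle\'s condition.

  We also give a formula for the greatest equivariant compactification of an arbitrary action, and show by example that the space $\LUC(\bG)$ of left uniformly continuous elements need not be the greatest ambit of $\bG$, or even an algebra.
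\end{abstract}

\tableofcontents

\section*{Introduction}

When a locally compact group $\bG$ acts continuously on a locally compact space $\bX$, the bounded continuous functions on $\bX$ with norm-continuous orbit maps form a unital $C^*$-algebra. Its spectrum is the greatest equivariant compactification of $\bX$. For the translation action of $\bG$ on itself this is the {\it greatest ambit}, the spectrum of the algebra of uniformly continuous functions \cite{brk,dvr}. Continuity of orbits is checked one element at a time, so it passes to invariant subalgebras. For this reason finite colimits of compact $\bG$-spaces can be computed on the underlying compact spaces.

Now let $\bG$ be a locally compact quantum group (LCQG) in the sense of \cite{kv,kvvn}. An action on a $C^*$-algebra $A$ is a coassociative morphism
\begin{equation*}
  \rho:A\to M(C_0(\bG)\otimes A),
\end{equation*}
and its continuity is a global density requirement, the {\it Podle\'s condition}. It is much less clear when that condition passes to subalgebras.

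Chirvasitu \cite{ch} proved by a solution-set argument that every such action has a greatest equivariant compactification. He then studied the forgetful functor
\begin{equation*}
  U:\cC^{*\bG}_1\to\cC^*_1
\end{equation*}
from unital $\bG$-$C^*$-algebras to unital $C^*$-algebras. For $\bG$ both {\it regular} and {\it coamenable}, he showed that $U$ creates finite limits and is comonadic, and that the monomorphisms of $\cC^{*\bG}_1$ are injective \cite[Theorems 5.9 and 5.13, Corollary 5.11]{ch}. The injectivity of monomorphisms in general is left open in \cite[\S 3]{ch}. Our main result (Theorem~\ref{th:main}) determines exactly when each of these conclusions holds.

\begin{theoremN}
  The following conditions on an LCQG $\bG$ are equivalent.
  \begin{enumerate}[(a)]
  \item $\bG$ is coamenable.
  \item $U$ creates finite limits.
  \item $U$ is comonadic.
  \item The monomorphisms of $\cC^{*\bG}_1$ are injective.
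  \end{enumerate}
\end{theoremN}

There is a parallel statement for the equivariant compactifications of any single action. For arbitrary $\bG$ we also compute the limits, the monomorphisms and the right adjoint of $U$, and we show that $U$ preserves products precisely when $\bG$ is discrete.

Regularity enters \cite{ch} through a result of Baaj, Skandalis and Vaes \cite[Proposition 5.8]{bsv}: for regular $\bG$, weakly continuous coactions satisfy the Podle\'s condition. They also show that this fails whenever $\bG$ is semi-regular but not regular. We prove that the failure cannot occur under an inclusion which is automatic for unital algebras (Corollary~\ref{cor:weak}).

\begin{theoremN}
  Let $\bG$ be any LCQG. A weakly continuous coaction $\rho$ with $\rho(A)(C_0(\bG)\otimes 1)\subseteq C_0(\bG)\otimes A$ satisfies the Podle\'s condition.
\end{theoremN}

The proof combines the computation in \cite{bsv} with the fact that $L^\infty(\bG)'$ and $L^\infty(\widehat\bG)$ generate $B(L^2(\bG))$. Weak$^*$ Podle\'s conditions are known without regularity; see in particular Crann, De Ro and Krajczok \cite[\S 3]{cdk} for dual operator spaces. What makes the argument work in norm is to pass through the column space $L^2(\bG)\otimes A$, on which bounded strong convergence in the first leg becomes norm convergence.

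The same method makes the existence theorem of \cite{ch} explicit (Theorems~\ref{th:beta} and~\ref{th:reg}).

\begin{theoremN}
  The greatest equivariant compactification of an action $\rho$ on $A$ is the closed span of
  \begin{equation*}
    \{(\omega\otimes\id)\rho(x)\ |\ \omega\in L^1(\bG),\ x\in M(A),\ \rho(x)\in M(C_0(\bG)\otimes M(A))\}.
  \end{equation*}
  The last constraint on $x$ can be dropped for all actions if and only if $\bG$ is regular.
\end{theoremN}

For the translation action, dropping the constraint produces Runde's operator system $\LUC(\bG)$ \cite{run-uc}. It is known to be a $C^*$-algebra when $\bG$ is semi-regular \cite{hnr}, and when $\bG$ is coamenable and the counit does not vanish on the center of $C_0(\bG)$ \cite{fke}. As far as we know, the general case has remained open. We settle it in the negative (Theorem~\ref{th:luc} and Example~\ref{ex:luc}).

\begin{theoremN}
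  Let $\bG$ be a coamenable LCQG with $L^2(\bG)$ separable.
  \begin{enumerate}[(a)]
  \item $\LUC(\bG\times\bZ)$ is the greatest ambit of $\bG\times\bZ$ if and only if $\bG$ is regular.
  \item $\LUC(\bG\times\bZ)$ is a $C^*$-algebra if and only if $\bG$ is semi-regular.
  \end{enumerate}
  In particular, there is an LCQG whose left uniformly continuous elements do not form an algebra.
\end{theoremN}

\section{Preliminaries}\label{se:prel}

Tensor products of $C^*$-algebras are minimal, and $[X]$ is the norm-closed linear span of $X$. We write $A^+$ for $A$ with a new unit adjoined, even when $A$ is unital. The zero algebra counts as unital. A vector $\xi$ of a Hilbert space $H$ is regarded as an operator $\bC\to H$, with adjoint $\xi^*$, and $\omega_{\zeta,\eta}(x):=\zeta^*x\eta$. Subscripts on operators indicate tensor legs. Results of \cite{ch} are numbered as in the arXiv version.

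\subsection{Quantum groups}

For an LCQG $\bG$ with comultiplication $\Delta$ we abbreviate
\begin{equation*}
  H:=L^2(\bG),\qquad K:=K(H),\qquad C:=C_0(\bG),\qquad L^1:=L^\infty(\bG)_*.
\end{equation*}
The algebra $C$ acts non-degenerately on $H$, with $C''=L^\infty(\bG)$. The product of $L^1$ is $\omega*\omega':=(\omega\otimes\omega')\Delta$. Since $\Delta$ is injective, the Hahn--Banach theorem gives $[L^1*L^1]=L^1$. We use the following facts from \cite{kv,kvvn}.
\begin{enumerate}[(Q1)]
\item The left and right multiplicative unitaries $W\in M(C\otimes K)$ and $V\in M(K\otimes C)$ satisfy $(\Delta\otimes\id)W=W_{13}W_{23}$ and
  \begin{equation*}
    \Delta(x)=W^*(1\otimes x)W=V(x\otimes 1)V^*,\qquad x\in L^\infty(\bG).
  \end{equation*}
\item With $\lambda(\omega):=(\omega\otimes\id)W$, the space $\widehat C:=[\lambda(L^1)]$ is a non-degenerate $C^*$-subalgebra of $B(H)$. The slices $(\id\otimes\omega_{\zeta,\eta})W$ lie in $C$.
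\item An element $x\in L^\infty(\bG)$ with $\Delta(x)=1\otimes x$ or $\Delta(x)=x\otimes 1$ is scalar.
\item If $J$, $\widehat J$ are the modular conjugations of $\bG$ and its dual and $\Sigma$ is the flip, then
  \begin{equation*}
    W^*=(\widehat J\otimes J)W(\widehat J\otimes J),\qquad
    V=(\widehat J\otimes\widehat J)\Sigma W^*\Sigma(\widehat J\otimes\widehat J).
  \end{equation*}
\end{enumerate}
If $x\in L^\infty(\bG)$ commutes with $\widehat C$, then $1\otimes x$ commutes with $W$, and $x$ is scalar by (Q3). Hence
\begin{equation}\label{eq:irr}
  \big(\widehat C\cup L^\infty(\bG)'\big)''=B(H).
\end{equation}

\begin{definition}
  $\bG$ is {\it coamenable} if $C$ has a state $\ve$, the {\it counit}, with $(\id\otimes\ve)\Delta=\id$.
\end{definition}

In that case $\ve$ is a character and $(\ve\otimes\id)\Delta=\id$ as well. Coamenability is equivalent to the existence of some character on $C$, and also to the existence of a bounded approximate identity in $L^1$ \cite[\S 3, Theorem 3.1]{bt}.

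For a unitary $Z$ on $H\otimes H$ set
\begin{equation*}
  \sC(Z):=[(\xi^*\otimes 1)Z(1\otimes\zeta)\ |\ \xi,\zeta\in H]=[(\id\otimes\omega)(\Sigma Z)\ |\ \omega\in B(H)_*].
\end{equation*}
By (Q4), $\sC(V)=\widehat J\sC(W)^*\widehat J$. Both spaces are $C^*$-algebras \cite[Proposition 2.6]{bsv}. They act irreducibly: an operator $x$ commuting with $\sC(W)$ satisfies $W^*(1\otimes x)W=x\otimes 1$, so it lies in $L^\infty(\bG)$ and is scalar by (Q3).

\begin{definition}
  $\bG$ is {\it regular} if $\sC(W)=K$, and {\it semi-regular} if $\sC(W)\supseteq K$.
\end{definition}

By irreducibility, regularity already follows from $\sC(W)\subseteq K$. We will meet these conditions through the operators
\begin{equation*}
  T_{\eta,\xi}:=(1\otimes\eta^*)W(\xi\otimes 1)\in B(H).
\end{equation*}
By (Q4), $T_{\eta,\xi}^*=J\,((\widehat J\xi)^*\otimes 1)W(1\otimes J\eta)\,\widehat J$. Consequently
\begin{equation}\label{eq:T}
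  \bG\text{ is regular}\iff\text{all }T_{\eta,\xi}\text{ are compact},
  \qquad\text{and}\qquad
  T_{\eta,\xi}^*T_{\eta,\xi'}\in J\sC(W)J.
\end{equation}

\subsection{Actions}

\begin{definition}\label{def:act}
  A {\it coaction} on a $C^*$-algebra $A$ is a non-degenerate morphism $\rho:A\to M(C\otimes A)$ with $(\id\otimes\rho)\rho=(\Delta\otimes\id)\rho$. It is an {\it action}, and $A$ is a {\it $\bG$-$C^*$-algebra}, if the {\it Podle\'s condition}
  \begin{equation*}
    [\rho(A)(C\otimes 1)]=C\otimes A
  \end{equation*}
  holds.
\end{definition}

This is the notion of action in \cite[Definition 1.8]{ch}. In particular, $\rho$ need not be injective. For any $C^*$-algebra $D$, $\Delta\otimes\id$ is an action on $C\otimes D$. Actions extend in the evident way to unitizations $A^+$ and to $c_0$-direct sums.

We extend a coaction $\rho$ to $M(A)$ and write
\begin{equation*}
  x\cdot\omega:=(\omega\otimes\id)\rho(x)\in M(A),\qquad x\in M(A),\ \omega\in L^1.
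\end{equation*}
Slices by $L^1$ separate the points of $M(C\otimes A)$. It follows that
\begin{itemize}
\item $\rho$ is determined by these operations, and $\rho(x)=0$ if and only if $x\cdot L^1=0$;
\item coassociativity is equivalent to $(x\cdot\omega)\cdot\omega'=x\cdot(\omega*\omega')$;
\item a morphism $f:B\to M(A)$ defined on a $\bG$-$C^*$-algebra is equivariant in the sense of \cite[Definition 1.13]{ch} if and only if $f(b\cdot\omega)=f(b)\cdot\omega$ for all $b$ and $\omega$.
\end{itemize}

\begin{definition}
  A subset $X\subseteq M(A)$ is {\it invariant} if $X\cdot L^1\subseteq X$. The {\it essential part} of any subset $X$ is
  \begin{equation*}
    X_e:=[X\cdot L^1].
  \end{equation*}
  The coaction is {\it weakly continuous} if $A_e=A$.
\end{definition}

We have $(X_e)_e=X_e$ because $[L^1*L^1]=L^1$. If $X$ is self-adjoint or contains $1$, the same is true of $X_e$. The functionals $\omega(\,\cdot\,c)$, for $\omega\in L^1$ and $c\in C$, span a dense subspace of $L^1$. Slicing therefore shows that $A$ is invariant when $\rho(A)(C\otimes 1)\subseteq C\otimes A$, and that actions are weakly continuous.

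\subsection{Categories of compactifications}

The morphisms of $\cC^*_1$ are the unital $*$-homomorphisms, and those of $\cC^{*\bG}_1$ are the equivariant ones. For an action $\rho$ on $A$ we consider, following \cite[Definitions 2.1 and 2.2]{ch},
\begin{itemize}
\item the category $\cpct(A)$ of factorizations $A^+\xrightarrow{\ \ell\ }B\xrightarrow{\ r\ }M(A)$ in $\cC^*_1$ of the canonical map;
\item the category $\cpct(\rho)$ of such factorizations in which $B$ carries an action $\rho_B$ making $\ell$ and $r$ equivariant.
\end{itemize}
Morphisms are maps $B\to B'$ compatible with all of the structure. We denote the forgetful functor by
\begin{equation*}
  U_\rho:\cpct(\rho)\to\cpct(A).
\end{equation*}
For $A=0$ it is $U$. A terminal object of $\cpct(\rho)$ is the {\it greatest equivariant compactification} of $\rho$.

A {\it split equalizer} of a pair $f_1,f_2:B\to B'$ is a morphism $\iota:P\to B$ with $f_1\iota=f_2\iota$, for which there are $s:B\to P$ and $\tau:B'\to B$ with
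\begin{equation*}
  s\iota=\id,\qquad \tau f_1=\id,\qquad \tau f_2=\iota s.
\end{equation*}
We use {\it Beck's theorem} \cite[\S 3.3]{bw} in the following form. A functor is comonadic if and only if it has a right adjoint, it reflects isomorphisms, and every pair whose image has a split equalizer has an equalizer which the functor preserves.

\section{Automatic continuity}\label{se:cont}

In this section $\bG$ is arbitrary and $\rho$ is a coaction on $A$. We represent $A$ faithfully and non-degenerately on a Hilbert space $H_A$. For a closed subspace $Y\subseteq B(H_A)$ put
\begin{equation*}
  H\otimes Y:=[\xi\otimes y\ |\ \xi\in H,\ y\in Y]\subseteq B(H_A,H\otimes H_A).
\end{equation*}
An operator $t:H_A\to H\otimes H_A$ belongs to $H\otimes B(H_A)$ precisely when $\|((1-p)\otimes 1)t\|\to 0$ as $p$ increases through the finite-rank projections on $H$.

\begin{definition}
  An element $x\in M(A)$ is {\it tight} if $\rho(x)(\xi\otimes 1)\in H\otimes B(H_A)$ for every $\xi\in H$.
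\end{definition}

This says that the columns of the matrix $\rho(x)$ converge in norm. Related ``Bessel conditions'' are studied in \cite{fke}. Since $H=[CH]$,
\begin{equation}\label{eq:tight}
  \rho(x)(C\otimes 1)\subseteq C\otimes M(A)\quad\Longrightarrow\quad x\text{ is tight}.
\end{equation}

\begin{theorem}\label{th:auto}
  Let $X\subseteq M(A)$ be a closed invariant subspace consisting of tight elements.
  \begin{enumerate}[(a)]
  \item $[\rho(X)(H\otimes 1)]=H\otimes X_e$.
  \item $[\rho(X_e)(C\otimes 1)]=C\otimes X_e$.
  \item If $X$ is a $C^*$-subalgebra then so is $X_e$, and $\rho$ restricts to an action on $X_e$.
  \end{enumerate}
\end{theorem}

We record the consequences first.

\begin{corollary}\label{cor:weak}
  Suppose that $\rho(A)(C\otimes 1)\subseteq C\otimes A$, as is the case when $A$ is unital or $\rho$ is an action.
  \begin{enumerate}[(a)]
  \item For every invariant $C^*$-subalgebra $X\subseteq A$, the essential part $X_e$ is a $\bG$-$C^*$-algebra.
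  \item $\rho$ is an action if and only if it is weakly continuous.
  \end{enumerate}
\end{corollary}
\begin{proof}
  The algebra $A$ is invariant, and its elements are tight by \eqref{eq:tight}. Apply Theorem~\ref{th:auto} to $X$ and to $A$.
\end{proof}

The proof of the theorem rests on two expressions for the same operator. By coassociativity and (Q1),
\begin{equation}\label{eq:two}
  \rho(x\cdot\omega_{\zeta,\eta})
  =\zeta_1^*\,W_{12}^*\,\rho(x)_{23}\,W_{12}\,\eta_1
  =\zeta_1^*\,V_{12}\,\rho(x)_{13}\,V_{12}^*\,\eta_1,
\end{equation}
where $\eta_1=\eta\otimes 1\otimes 1$ and similarly for $\zeta_1$.

\begin{lemma}\label{le:hat}
  For every subset $X\subseteq M(A)$,
  \begin{equation*}
    [\rho(X_e)(H\otimes 1)]=[(\widehat C\otimes 1)\rho(X)(H\otimes 1)].
  \end{equation*}
\end{lemma}
\begin{proof}
  By \eqref{eq:two}, the left-hand side is the closed span of the operators
  \begin{equation*}
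    \zeta_1^*W_{12}^*\rho(x)_{23}\big(W(\eta\otimes\xi)\otimes 1\big),\qquad x\in X,\quad \zeta,\eta,\xi\in H.
  \end{equation*}
  The vectors $W(\eta\otimes\xi)$ and the vectors $\eta\otimes\xi$ both span dense subspaces of $H\otimes H$. So the closed span is unchanged if we use instead
  \begin{equation*}
    \zeta_1^*W_{12}^*\rho(x)_{23}(\eta\otimes\xi\otimes 1)=\big(\lambda(\omega_{\eta,\zeta})^*\otimes 1\big)\rho(x)(\xi\otimes 1).
  \end{equation*}
  The claim follows from (Q2).
\end{proof}

\begin{lemma}\label{le:col}
  Let $E\subseteq H\otimes B(H_A)$ be a closed subspace stable under left multiplication by $\widehat C\otimes 1$ and $L^\infty(\bG)'\otimes 1$. Then $E=H\otimes Y$, where $Y=[(H^*\otimes 1)E]$.
\end{lemma}
\begin{proof}
  Let $a\in B(H)$. By \eqref{eq:irr} and the Kaplansky density theorem, $a$ is the strong limit of a bounded net $(a_i)$ in the $*$-algebra generated by $\widehat C$ and $L^\infty(\bG)'$. We have $(a_i\otimes 1)t\to(a\otimes 1)t$ in norm for $t=\xi\otimes y$, hence by boundedness for every $t\in H\otimes B(H_A)$. So $E$ is stable under $B(H)\otimes 1$.

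  Taking $a=\xi\zeta^*$ gives $H\otimes Y\subseteq E$. Conversely, each $t\in E$ is the norm limit of the elements $(p\otimes 1)t\in H\otimes Y$, with $p$ of finite rank.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:auto}]
  {\bf (a)} Set $E:=[\rho(X)(H\otimes 1)]$. By tightness, $E\subseteq H\otimes B(H_A)$. It is stable under $L^\infty(\bG)'\otimes 1$, which commutes with $\rho(X)$. It is stable under $\widehat C\otimes 1$ by Lemma~\ref{le:hat}, because $X_e\subseteq X$. Since $[(H^*\otimes 1)E]=X_e$, Lemma~\ref{le:col} gives the result.

  {\bf (b)} Consider $H\otimes C=[(K\otimes C)(H\otimes 1)]\subseteq B(H,H\otimes H)$. As $V$ is a unitary multiplier of $K\otimes C$, left multiplication by $V$ or $V^*$ maps this space onto itself. Using the second expression in \eqref{eq:two},
  \begin{align*}
    [\rho(X_e)(C\otimes 1)]
    &=[H_1^*\,V_{12}\,\rho(X)_{13}\,V_{12}^*\,(H\otimes C\otimes 1)]\\
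    &=[H_1^*\,V_{12}\,\rho(X)_{13}\,(H\otimes C\otimes 1)]\\
    &=[H_1^*\,V_{12}\,(H\otimes C\otimes X_e)]\qquad\text{by (a), in legs $1$ and $3$}\\
    &=[H_1^*\,(H\otimes C\otimes X_e)]\\
    &=C\otimes X_e.
  \end{align*}

  {\bf (c)} Using (a) repeatedly, together with $[XX]=X$,
  \begin{align*}
    H\otimes[X_eX_e]&=[\rho(X)(H\otimes 1)X_e]=[\rho(X)(H\otimes X_e)]\\
    &=[\rho(X)\rho(X)(H\otimes 1)]=H\otimes X_e.
  \end{align*}
  Slicing gives $[X_eX_e]=X_e$. Being self-adjoint, $X_e$ is a $C^*$-algebra.

  By (b), the elements of $\rho(X_e)$ multiply $C\otimes X_e$, and the resulting morphism $X_e\to M(C\otimes X_e)$ is non-degenerate and satisfies the Podle\'s condition. Its slices are the original operations $x\mapsto x\cdot\omega$, so it is coassociative.
\end{proof}

In the presence of a counit, weak continuity can be tested element by element. Part (b) below is \cite[Proposition 5.6(a)]{ch}.

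\begin{lemma}\label{le:counit}
  Let $\bG$ be coamenable.
  \begin{enumerate}[(a)]
  \item If $x\in M(A)$ and $\rho(x)(C\otimes 1)\subseteq C\otimes M(A)$, then $(\ve\otimes\id)\rho(x)\in[x\cdot L^1]$.
  \item If $\rho$ is an action, then $(\ve\otimes\id)\rho$ is the identity on $M(A)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  {\bf (a)} Since $C$ is faithfully and non-degenerately represented on $H$, there are states $\omega_i\in L^1$ converging to $\ve$ pointwise on $C$. Choose $c\in C$ with $\ve(c)=1$. As $\rho(x)(c\otimes 1)\in C\otimes M(A)$, we have norm convergence
  \begin{equation*}
    x\cdot\omega_i(\,\cdot\,c)=(\omega_i\otimes\id)\big(\rho(x)(c\otimes 1)\big)\longrightarrow(\ve\otimes\id)\rho(x).
  \end{equation*}

  {\bf (b)} We have $(\ve\otimes\id)\rho(a\cdot\omega)=(\omega\otimes\ve\otimes\id)(\Delta\otimes\id)\rho(a)=a\cdot\omega$. So the non-degenerate morphism $(\ve\otimes\id)\rho$ is the identity on $A_e=A$, hence on $M(A)$.
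\end{proof}

\begin{remark}
  Let $\bG$ be coamenable. By Corollary~\ref{cor:weak} and Lemma~\ref{le:counit}, a coaction with $\rho(A)(C\otimes 1)\subseteq C\otimes A$ is an action if and only if $(\ve\otimes\id)\rho=\id$. This is \cite[Proposition 5.6(b)]{ch} without the regularity hypothesis.

  In \cite[Remark 5.7]{ch} the example of \cite[Proposition 5.8]{bsv} is offered as evidence that regularity is needed there. That example does not apply: by Corollary~\ref{cor:weak}, it must violate the inclusion $\rho(A)(C\otimes 1)\subseteq C\otimes A$.
\end{remark}

\section{The greatest compactification}\label{se:beta}

For an action $\rho$ on $A$, regard $M(C\otimes M(A))$ as a subalgebra of $M(C\otimes A)$ and put
\begin{equation*}
  \cD_\rho:=\{x\in M(A)\ |\ \rho(x)\in M(C\otimes M(A))\},\qquad \beta_\bG A:=(\cD_\rho)_e.
\end{equation*}

\begin{theorem}\label{th:beta}
  Let $\rho$ be an action of an LCQG $\bG$ on $A$.
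  \begin{enumerate}[(a)]
  \item $\beta_\bG A$ is a unital $C^*$-subalgebra of $M(A)$ containing $A$, and $\rho$ restricts to an action on it.
  \item Every unital equivariant morphism $r:B\to M(A)$ from a unital $\bG$-$C^*$-algebra takes values in $\beta_\bG A$. In particular, $\beta_\bG A$ is the greatest equivariant compactification of $\rho$.
  \item If $\bG$ is coamenable, then $\beta_\bG A=\cD_\rho$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  {\bf (a)} Let $\cT$ be the set of $x\in M(A)$ such that $x$ and $x^*$ are both tight. An element $x$ is tight exactly when left multiplication by $\rho(x)$ preserves $H\otimes B(H_A)$. Hence $\cT$ is a unital $C^*$-algebra. It is invariant by Lemma~\ref{le:hat}, applied to $\{x\}$ and $\{x^*\}$.

  By Theorem~\ref{th:auto}, $\cT_e$ is a unital $C^*$-algebra on which $\rho$ restricts to an action. Together with \eqref{eq:tight}, this gives $\cT_e\subseteq\cD_\rho\subseteq\cT$. Taking essential parts, we obtain
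  \begin{equation}\label{eq:betaT}
    \beta_\bG A=\cT_e\subseteq\cD_\rho.
  \end{equation}
  Finally $A\subseteq\cD_\rho$, so $A=A_e\subseteq\beta_\bG A$.

  {\bf (b)} We have $\rho(r(b))=(\id\otimes r)\rho_B(b)\in M(C\otimes M(A))$, so $r(B)\subseteq\cD_\rho$. Therefore $r(B)=r(B_e)\subseteq(\cD_\rho)_e$.

  {\bf (c)} By Lemma~\ref{le:counit}, every $x\in\cD_\rho$ lies in $[x\cdot L^1]$.
\end{proof}

Classically, the greatest compactification is simply $M(A)_e$. The next result says how far that description extends. Its forward implication is essentially contained in \cite[\S 5]{bsv}.

\begin{theorem}\label{th:reg}
  An LCQG $\bG$ is regular if and only if $\beta_\bG A=M(A)_e$ for every $\bG$-$C^*$-algebra $A$.
\end{theorem}
\begin{proof}
  Suppose $\bG$ is regular and let $x\in M(A)$. By \eqref{eq:two}, $\rho(x\cdot\omega_{\zeta,\eta})(\xi\otimes 1)$ lies in the closed span of the operators
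  \begin{equation*}
    \zeta_1^*V_{12}\rho(x)_{13}(\eta'\otimes\xi'\otimes 1)=(S\otimes 1)\rho(x)(\eta'\otimes 1),\qquad S:=(\zeta^*\otimes 1)V(1\otimes\xi').
  \end{equation*}
  Here $S\in\sC(V)=K$, so these operators belong to $H\otimes B(H_A)$. Thus the self-adjoint space $M(A)_e$ consists of tight elements, and lies in $\cT$. By \eqref{eq:betaT}, $M(A)_e=(M(A)_e)_e\subseteq\beta_\bG A$. The reverse inclusion is clear.

  For the converse take $A=C\otimes K$, represented on $H\otimes H$, with $\rho=\Delta\otimes\id$. Then $W\in M(A)$ and $W\cdot\omega=(1\otimes\lambda(\omega))W$. By assumption this element lies in $\beta_\bG A$, so it is tight. Now
  \begin{equation*}
    \rho(W\cdot\omega)\,\xi_1=\lambda(\omega)_3\,W_{13}\,\xi_1\,W,
  \end{equation*}
  and the last factor is unitary. Tightness therefore says that
  \begin{equation*}
    \|((1-p)\otimes\lambda(\omega))W(\xi\otimes 1)\|\longrightarrow 0
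  \end{equation*}
  along the finite-rank projections $p$. Multiplying on the left by $1\otimes\eta^*$, we find that $T_{\lambda(\omega)^*\eta,\xi}$ is compact. The vectors $\lambda(\omega)^*\eta$ span a dense subspace of $H$, so $\bG$ is regular by \eqref{eq:T}.
\end{proof}

\section{Limits, monomorphisms and comonads}\label{se:lim}

We can now state the main result in full. Condition (a) does not involve $\rho$, so taking $A=0$ gives the version in the Introduction.

\begin{theorem}\label{th:main}
  Let $\rho$ be any action of an LCQG $\bG$ on a $C^*$-algebra $A$. The following are equivalent.
  \begin{enumerate}[(a)]
  \item $\bG$ is coamenable.
  \item Every action of $\bG$ restricts to an action on each invariant $C^*$-subalgebra.
  \item $U:\cC^{*\bG}_1\to\cC^*_1$ creates finite limits.
  \item $U_\rho:\cpct(\rho)\to\cpct(A)$ preserves equalizers.
  \item $U_\rho$ is comonadic.
  \item The monomorphisms of $\cpct(\rho)$ are injective.
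  \end{enumerate}
\end{theorem}

The proof is in \S\ref{ss:coam}. We first describe the limits, the monomorphisms and the right adjoint for arbitrary $\bG$.

\subsection{Limits and monomorphisms}

\begin{proposition}\label{pr:lim}
  Let $(B_i)$ be a small diagram in $\cC^{*\bG}_1$, and let $P\subseteq\prod B_i=M(\bigoplus B_i)$ be its limit in $\cC^*_1$. Its limit in $\cC^{*\bG}_1$ is
  \begin{equation*}
    \Big(P\cap\beta_\bG\big(\textstyle\bigoplus B_i\big)\Big)_e.
  \end{equation*}
  For a finite diagram this is $P_e$.
\end{proposition}
\begin{proof}
  The action of $L^1$ on $\prod B_i$ is componentwise, so $P$ is invariant. By Theorem~\ref{th:beta} and Corollary~\ref{cor:weak}, the displayed space is a unital $\bG$-$C^*$-algebra.

  A cone with vertex $B\in\cC^{*\bG}_1$ is the same thing as a unital equivariant morphism $B\to M(\bigoplus B_i)$ with values in $P$. Such a morphism takes values in $\beta_\bG(\bigoplus B_i)$ by Theorem~\ref{th:beta}. Since $B=B_e$, it takes values in the displayed space.

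  For a finite diagram $\bigoplus B_i$ is unital, and so equals $\beta_\bG(\bigoplus B_i)$.
\end{proof}

By Theorem~\ref{th:beta}, $\cpct(\rho)$ is the category of factorizations of $A^+\to\beta_\bG A$ in $\cC^{*\bG}_1$. Equalizers and pullbacks in a category of factorizations are computed in the ambient category. So in $\cpct(A)$ they are the $C^*$-algebraic ones, and in $\cpct(\rho)$ they are the essential parts of these.

\begin{proposition}\label{pr:mono}
  A morphism $f:B\to B'$ in $\cpct(\rho)$ is monic if and only if $\ker f\subseteq\ker\rho_B$.
\end{proposition}
\begin{proof}
  Suppose the inclusion holds, and let $g,h:B''\to B$ be morphisms with $fg=fh$. For $b\in B''$ and $\omega\in L^1$,
  \begin{equation*}
    g(b\cdot\omega)-h(b\cdot\omega)=(g(b)-h(b))\cdot\omega=0.
  \end{equation*}
  Since $B''=B''_e$, we get $g=h$.

  Conversely, suppose $f$ is monic. Then the two projections agree on the pullback $(B\times_{B'}B)_e$. For $x\in\ker f$ this pullback contains $(x\cdot\omega,0)$, so $x\cdot L^1=0$.
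\end{proof}

\begin{remark}
  Taking $\bG$ trivial shows that the monomorphisms of $\cpct(A)$ are injective. The same pullback argument applies to the comma category $A^+\downarrow\cC^*_1$. Together with Theorem~\ref{th:main}, this answers the question in \cite[\S 3]{ch} for all three categories considered there.

  The argument also applies to the full subcategory of $\cC^{*\bG}_1$ formed by the injective actions, since the pullback used stays in it. In that subcategory monomorphisms are injective for every $\bG$.
\end{remark}

\subsection{The right adjoint}

The existence of right adjoints to $U$ and $U_\rho$ is \cite[Corollary 4.6]{ch}. Here is a direct construction.

For a unital $C^*$-algebra $D$, let $F:=\beta_\bG(C\otimes D)\subseteq M(C\otimes D)$, with the action $\rho_F$ obtained from $\Delta\otimes\id$. Define a unital morphism
\begin{equation*}
  F\oplus D\to M(C\otimes F)\oplus M(C\otimes D)=M(C\otimes(F\oplus D)),\qquad (x,d)\mapsto(\rho_F(x),x).
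\end{equation*}
Its slices are
\begin{equation}\label{eq:cofree}
  (x,d)\cdot\omega=(x\cdot\omega,\ (\omega\otimes\id)x).
\end{equation}
It is a coaction, because $(\omega'\otimes\id)(x\cdot\omega)=((\omega*\omega')\otimes\id)x$. By Corollary~\ref{cor:weak},
\begin{equation*}
  R(D):=(F\oplus D)_e
\end{equation*}
is a unital $\bG$-$C^*$-algebra.

\begin{proposition}\label{pr:adj}
  For every LCQG, $R$ is right adjoint to $U$, with counit the second projection. Moreover, $U_\rho$ has a right adjoint for every action $\rho$.
\end{proposition}
\begin{proof}
  Let $B\in\cC^{*\bG}_1$ and let $f:B\to D$ be a unital morphism. By \eqref{eq:cofree}, a unital morphism $(g,f):B\to F\oplus D$ is equivariant if and only if $g$ is equivariant and $(\omega\otimes\id)g(b)=f(b\cdot\omega)$ for all $b$ and $\omega$. The second condition says that
  \begin{equation*}
    g=(\id\otimes f)\rho_B.
  \end{equation*}
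  This $g:B\to M(C\otimes D)$ is equivariant by the coassociativity of $\rho_B$, so it takes values in $F$ by Theorem~\ref{th:beta}. The resulting map $f^\sharp:=(g,f)$ takes values in $R(D)$ because $B=B_e$. Thus $f$ has a unique equivariant lift to $R(D)$, which proves the first claim.

  Now let $(D,\ell,r)\in\cpct(A)$, and let $\kappa:\beta_\bG A\to M(A)$ be the inclusion. Form the pullback in $\cC^{*\bG}_1$ of
  \begin{equation*}
    R(D)\xrightarrow{\ R(r)\ }R(M(A))\xleftarrow{\ \kappa^\sharp\ }\beta_\bG A.
  \end{equation*}
  It maps to $\beta_\bG A$, and it receives a map from $A^+$ whose components are $\ell^\sharp$ and the canonical map. So it is an object of $\cpct(\rho)$. A morphism to it from $(B,\ell_B,r_B)$ is a pair $(f^\sharp,r_B)$, where $f:B\to D$ satisfies $rf=r_B$ and $f\ell_B=\ell$. These $f$ are exactly the morphisms $U_\rho B\to D$ in $\cpct(A)$.
\end{proof}

\subsection{Coamenability and discreteness}\label{ss:coam}

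All of the converse implications come from one algebra. Let $j:C^+\to M(C)$ be the canonical unital map, and write $\Delta^+$ for the translation action on $C^+$. As in \eqref{eq:cofree}, the algebra
\begin{equation*}
  Q:=C^+\oplus\bC
\end{equation*}
carries a unital coaction $\sigma(x,t):=(\Delta^+(x),j(x))$, with slices
\begin{equation}\label{eq:Q}
  (x,t)\cdot\omega=\big(x\cdot\omega,\ \omega(j(x))\big).
\end{equation}
For compact $\bG$, this amounts to adjoining a counit as in \cite{ks}.

\begin{lemma}\label{le:Q}
  The first projection maps $Q_e$ onto $C^+$. If $\bG$ is not coamenable then $Q_e=Q$, so that $\sigma$ is an action.
\end{lemma}
\begin{proof}
  By Corollary~\ref{cor:weak}, $Q_e$ is a unital $C^*$-algebra. Its image in $C^+$ is therefore closed. That image contains $C^+\cdot L^1$, so it is all of $C^+$.

  If $Q_e\ne Q$, then $Q_e$ meets $0\oplus\bC$ trivially, and so is the graph of a character $\ve$ of $C^+$. By \eqref{eq:Q}, $\ve(c\cdot\omega)=\omega(c)$ for all $c\in C$ and $\omega\in L^1$. Hence $\ve|_C$ is a character with $(\id\otimes\ve)\Delta=\id$, and $\bG$ is coamenable.
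\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  {\bf (a) $\Rightarrow$ (b).} If $X$ is an invariant $C^*$-subalgebra of a $\bG$-$C^*$-algebra, then $X=X_e$ by Lemma~\ref{le:counit}. Apply Corollary~\ref{cor:weak}.

  {\bf (b) $\Rightarrow$ (c).} Let $P\subseteq\prod B_i$ be the $\cC^*_1$-limit of a finite diagram in $\cC^{*\bG}_1$. By (b) it carries an action making the projections equivariant. That action is unique, because the projections determine its slices. Since $P=P_e$, it is the limit in $\cC^{*\bG}_1$ by Proposition~\ref{pr:lim}.

  {\bf (c) $\Rightarrow$ (d).} Equalizers in $\cpct(\rho)$ and $\cpct(A)$ are computed in $\cC^{*\bG}_1$ and $\cC^*_1$ respectively.

  {\bf (d) $\Rightarrow$ (e).} The functor $U_\rho$ has a right adjoint by Proposition~\ref{pr:adj}. It reflects isomorphisms, since the inverse of an equivariant bijection is equivariant. Its domain has all equalizers, and it preserves them by (d). Beck's theorem applies.

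  {\bf (a) $\Rightarrow$ (f).} Actions of $\bG$ are injective by Lemma~\ref{le:counit}(b). Apply Proposition~\ref{pr:mono}.

  It remains to show that (e) and (f) both fail when $\bG$ is not coamenable. In that case $Q\in\cC^{*\bG}_1$ by Lemma~\ref{le:Q}. To transport examples we use the functors
  \begin{equation}\label{eq:transport}
    B\mapsto A^+\oplus B,\qquad f\mapsto\id\oplus f,
  \end{equation}
  from $\cC^{*\bG}_1$ to $\cpct(\rho)$ and from $\cC^*_1$ to $\cpct(A)$. Here $\ell(a)=(a,0)$ for $a\in A$, and $r$ is the first projection followed by $A^+\to M(A)$. These functors commute with the forgetful ones.

  {\bf Failure of (f).} The first projection $Q\to C^+$ is equivariant. Its kernel $0\oplus\bC$ is annihilated by $L^1$, by \eqref{eq:Q}. By Proposition~\ref{pr:mono}, its image under \eqref{eq:transport} is a non-injective monomorphism.

  {\bf Failure of (e).} Let $\chi$ be the character of $C^+$ with kernel $C$. The map $x\mapsto\chi(x)1$ on $C^+$ is equivariant, so we have two morphisms $f_1,f_2:Q\to Q\oplus C^+$ in $\cC^{*\bG}_1$:
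  \begin{equation*}
    f_1(x,t):=(x,t,x),\qquad f_2(x,t):=(x,t,\chi(x)1).
  \end{equation*}
  Their equalizer in $\cC^*_1$ is the inclusion of $P:=\bC 1\oplus\bC$. It is split by the unital morphisms
  \begin{equation*}
    s(x,t):=(\chi(x)1,t),\qquad \tau(x,t,y):=(y,t).
  \end{equation*}
  On the other hand, \eqref{eq:Q} shows that $P_e=\bC 1_Q$ is one-dimensional.

  Applying \eqref{eq:transport}, we obtain a pair in $\cpct(\rho)$ whose image under $U_\rho$ has the split equalizer $A^+\oplus P$. Its equalizer in $\cpct(\rho)$ is the proper subalgebra $A^+\oplus P_e$. By Beck's theorem, $U_\rho$ is not comonadic.
\end{proof}

\begin{remark}
  For duals of non-amenable groups, the failure of (f) is already visible in the normalization maps of coactions; compare \cite{bkq}.
\end{remark}

Infinite products fail to be created even for the compact group of $2$-adic integers \cite[Example 5.1]{ch}. The general picture is as follows.

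\begin{theorem}\label{th:disc}
  The following conditions on an LCQG $\bG$ are equivalent.
  \begin{enumerate}[(a)]
  \item $\bG$ is discrete.
  \item $\beta_\bG A=M(A)$ for every $\bG$-$C^*$-algebra $A$.
  \item $U$ creates all small limits.
  \item $U$ preserves small products.
  \end{enumerate}
\end{theorem}
\begin{proof}
  If $\bG$ is discrete, then it is coamenable and $C$ is a $c_0$-sum of matrix algebras. Hence $M(C\otimes A)=M(C\otimes M(A))$, and (b) follows from Theorem~\ref{th:beta}(c). Condition (c) then follows from Proposition~\ref{pr:lim} and Theorem~\ref{th:main}(b). Each of (b) and (c) implies (d), by Proposition~\ref{pr:lim}.

  Assume (d). Let $q$ be the second-coordinate character of $Q_e$, so that $(\id\otimes q)\sigma(x,t)=j(x)$. By Lemma~\ref{le:Q}, each $x$ in the unit ball $C_1$ of $C$ lifts to a contraction $b_x\in Q_e$. By (d), the $C^*$-product $B:=\prod_{x\in C_1}Q_e$ carries an action $\rho_B$ making its projections $\pi_x$ equivariant.

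  Put $b:=(b_x)_x$ and fix $c\in C$. Then $\rho_B(b)(c\otimes 1)\in C\otimes B$, and
  \begin{equation*}
    (\id\otimes q\pi_x)\big(\rho_B(b)(c\otimes 1)\big)=xc.
  \end{equation*}
  The slices of a fixed element of $C\otimes B$ by the states of $B$ form a totally bounded set, as one sees by approximating it with finite sums of elementary tensors. So $x\mapsto xc$ is a compact operator on $C$, whence $C^{**}c\subseteq C$. Taking adjoints, $C$ is an ideal in $C^{**}$. By \cite[Theorem 4.4]{run-sd}, this holds only for discrete $\bG$.
\end{proof}

\section{Ambits and uniform continuity}\label{se:luc}

The {\it greatest ambit} of $\bG$ is $\Amb(\bG):=\beta_\bG C$, formed for the translation action $\Delta$. For coamenable $\bG$, Theorem~\ref{th:beta}(c) identifies it with the algebra
\begin{equation*}
  \{x\in M(C)\ |\ \Delta(x)\in M(C\otimes M(C))\}
\end{equation*}
introduced by Salmi \cite{sal}. The other natural candidate is
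\begin{equation*}
  \LUC(\bG):=[(\omega\otimes\id)\Delta(x)\ |\ \omega\in L^1,\ x\in L^\infty(\bG)].
\end{equation*}
This space lies in $M(C)$ \cite{run-uc}. Since $[L^1*L^1]=L^1$, it equals $M(C)_e$. Thus $\Amb(\bG)\subseteq\LUC(\bG)$, with equality for regular $\bG$ by Theorem~\ref{th:reg}. For regular coamenable $\bG$ this recovers a result of \cite{sal}.

\begin{theorem}\label{th:luc}
  Let $\bG$ be a coamenable LCQG with $L^2(\bG)$ separable.
  \begin{enumerate}[(a)]
  \item $\Amb(\bG\times\bZ)=\LUC(\bG\times\bZ)$ if and only if $\bG$ is regular.
  \item $\LUC(\bG\times\bZ)$ is closed under multiplication if and only if $\bG$ is semi-regular.
  \end{enumerate}
\end{theorem}

In \cite[\S 5]{bsv}, semi-regularity is detected by a coaction on $K(H\oplus\bC)$ built from $W$. The role of the factor $\bZ$ is to fit that example inside a translation action, as a bounded sequence of coefficients of $W$.

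\begin{proof}
  The symbols $C$, $H$, $W$, $L^1$ and $\ve$ continue to refer to $\bG$. Passing to $\bG\times\bZ$ replaces $\sC(W)$ by $\sC(W)\otimes K(\ell^2(\bZ))$, so it preserves regularity and semi-regularity. The `if' statements therefore follow from Theorem~\ref{th:reg} and from the theorem of \cite{hnr} that $\LUC$ of a semi-regular LCQG is a $C^*$-algebra.

  For the converses, identify $M(C_0(\bG\times\bZ))$ with $\ell^\infty(\bZ,M(C))$. We embed $L^1$ in $L^1(\bG\times\bZ)=\ell^1(\bZ,L^1)$ at the coordinate $0$, so that it acts componentwise. Fix a sequence $(\theta_n)_{n\in\bZ}$ dense in the unit ball of $H$. For $\eta\in H$ define
  \begin{equation*}
    z^\eta=(z^\eta_n)_n\in\ell^\infty(\bZ,C),\qquad z^\eta_n:=(1\otimes\eta^*)W(1\otimes\theta_n).
  \end{equation*}
  Then $\|z^\eta\|\le\|\eta\|$, and (Q1) gives $z^\eta\cdot\omega=z^{\lambda(\omega)^*\eta}$. The vectors $\lambda(\omega)^*\eta$ span a dense subspace of $H$. Hence
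  \begin{equation*}
    z^\eta\in\LUC(\bG\times\bZ)\quad\text{for every }\eta\in H.
  \end{equation*}
  Fix $\eta$ and write $z=z^\eta$.

  {\bf (a)} Suppose $z\in\Amb(\bG\times\bZ)$. For $c\in C$, \eqref{eq:betaT} gives
  \begin{equation*}
    \Delta_{\bG\times\bZ}(z)\big((c\otimes\delta_0)\otimes 1\big)\in C_0(\bG\times\bZ)\otimes M(C_0(\bG\times\bZ)).
  \end{equation*}
  Slicing the second leg by the character $(x_m)_m\mapsto\ve(x_n)$ yields $z_nc\otimes\delta_0$. As in the proof of Theorem~\ref{th:disc}, the set $\{z_nc\}_n$ is therefore totally bounded. Since $H=[CH]$, so is $\{z_n\xi\}_n$ for every $\xi\in H$.

  But $z_n\xi=T_{\eta,\xi}\theta_n$, and the $\theta_n$ are dense in the unit ball. So $T_{\eta,\xi}$ is compact. As $\eta$ and $\xi$ are arbitrary, $\bG$ is regular by \eqref{eq:T}.

  {\bf (b)} Suppose $\LUC(\bG\times\bZ)$ is an algebra. It is self-adjoint, so it contains $z^*z$. Let $(\mu_i)$ be a bounded approximate identity of $L^1$. It is also one for $\ell^1(\bZ,L^1)$, so
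  \begin{equation}\label{eq:bai}
    \|(z^*z)\cdot\mu_i-z^*z\|\longrightarrow 0.
  \end{equation}
  Put
  \begin{equation*}
    k:=\eta\eta^*\in K,\qquad k_\mu:=(\mu\otimes\id)\big(W^*(1\otimes k)W\big)\quad\text{for }\mu\in L^1.
  \end{equation*}
  Applying $\ve$ to the first leg of $(\Delta\otimes\id)W=W_{13}W_{23}$ shows that $(\ve\otimes\id)W=1$. Since $z_n^*z_n=(1\otimes\theta_n^*)W^*(1\otimes k)W(1\otimes\theta_n)$, we get
  \begin{equation*}
    \ve(z_n^*z_n)=\theta_n^*k\theta_n,\qquad \ve\big((z_n^*z_n)\cdot\mu\big)=\mu(z_n^*z_n)=\theta_n^*k_\mu\theta_n.
  \end{equation*}
  The norm of an operator is at most twice its numerical radius. Therefore
  \begin{equation*}
    \|k_{\mu_i}-k\|\le 2\sup_n|\theta_n^*(k_{\mu_i}-k)\theta_n|\le 2\|(z^*z)\cdot\mu_i-z^*z\|,
  \end{equation*}
  and this tends to $0$ by \eqref{eq:bai}.

  For $\mu=\omega_{\xi,\xi'}$ we have $k_\mu=T_{\eta,\xi}^*T_{\eta,\xi'}$, which lies in $J\sC(W)J$ by \eqref{eq:T}. The same then holds for every $\mu\in L^1$, and hence for the norm limit $k$. The operators $k=\eta\eta^*$ span a dense subspace of $K$, so $K=JKJ\subseteq\sC(W)$. Thus $\bG$ is semi-regular.
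\end{proof}

\begin{example}\label{ex:luc}
  Both failures occur. The quantum groups below all have separable $L^2$-spaces.
  \begin{enumerate}[(a)]
  \item The quantum group $E_q(2)$ is coamenable and semi-regular, but not regular \cite{baaj,jac}. So $\LUC(E_q(2)\times\bZ)$ is a $C^*$-algebra strictly larger than the greatest ambit. Translation does not define an action on it in the sense of Definition~\ref{def:act}.
  \item In \cite[\S 4]{bsv} a non-semi-regular $\bG$ is constructed as a bicrossed product of two abelian subgroups of the $ax+b$ group $\Gamma$ of a ring of adeles. The algebra $C_0(\bG)$ is the reduced crossed product of $C_0(\Gamma/\Lambda)$ by $\Lambda$, where $\Lambda$ is one of the two subgroups \cite[\S 3]{bsv}. Since $\Lambda$ is amenable and fixes the trivial coset, $C_0(\bG)$ has a character, and $\bG$ is coamenable. Hence $\LUC(\bG\times\bZ)$ is not an algebra.
  \end{enumerate}
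\end{example}

\begin{remark}
  The factor $\bZ$ is used in an essential way in this proof. We do not decide whether $\Amb(\bG)=\LUC(\bG)$ can hold for some non-regular $\bG$, such as $E_q(2)$ itself.
\end{remark}

\end{document}
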